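# The optimal mean curvature term in the logarithmic Sobolev inequality for submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brendle's logarithmic Sobolev inequality on an $n$-dimensional submanifold of Euclidean space contains the term $\int f|H|^2$ with coefficient $1$. We show that this coefficient can be lowered in every dimension, uniformly in the codimension, while keeping the sharp Euclidean constant. For all sufficiently large $n$ we determine the optimal coefficient: it is $2\pi e/(n|\mathbb S^n|^{2/n})$. The resulting inequality is sharp both for Gaussians on planes and for constants on round spheres.

## 1. Introduction

Let $x:\Sigma^n\to\mathbb R^N$ be a smooth immersion of a manifold without boundary, with mean curvature vector $H=\Delta_\Sigma x$. For a probability density $f=u^2$ with $u\in C_c^\infty(\Sigma)$, put
$$h=-\int f\log f,\qquad I=4\int|\nabla u|^2=\int\frac{|\nabla f|^2}{f},\qquad W=\int f|H|^2 .$$
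We ask for which $c$ the inequality
$$2\pi e\,n\,e^{-2h/n}\le I+c\,W \tag{LS$_c$}$$
holds for all $N$, $\Sigma$ and $f$. Gaussians on a plane show that the constant $2\pi en$ cannot be increased. Constant densities on round spheres show that $c\ge c_n$ is necessary, where, by Stirling's formula,
$$c_n:=\frac{2\pi e}{n|\mathbb S^n|^{2/n}}=1-\frac{\log 2}{n}+O(n^{-2}).$$

**Previous results.** Improving on Ecker [6], Brendle [2] proved (LS$_1$) on closed submanifolds. Balogh and Kristály [1] treated complete submanifolds and the equality case. Chen and Ma [4] treated Cartan–Hadamard ambient spaces. In these results the coefficient of $W$ is $1$.

For $n\ge3$, Case and Mengesha [3] recently proved the sharp $L^2$ Michael–Simon inequality. By Jensen's inequality it gives
$$2\pi e\,n\,e^{-2h/n}\le \frac{nc_n}{n-2}\,I+c_nW .$$
Here the coefficient of $W$ is optimal, but that of $I$ is $1+(2-\log2)/n+O(n^{-2})$, which is not. The sharp $L^p$ inequalities of Xu and Zhu [12] concern the case $H=0$.

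**New results.** We obtain both optimal coefficients simultaneously.

**Theorem 1.** *There is an absolute constant $n_0$ such that, for $n\ge n_0$, (LS$_c$) holds in every codimension with the optimal coefficient $c=c_n$. That is, if $u\in C_c^\infty(\Sigma)$ and $\int u^2=1$, then*
$$\exp\Big(\frac2n\int_\Sigma u^2\log u^2\Big)\le\frac{2}{\pi e n}\int_\Sigma|\nabla u|^2+\frac1{n^2|\mathbb S^n|^{2/n}}\int_\Sigma|H|^2u^2 .$$
*Neither constant can be decreased, even if the other is increased. If $\Sigma$ is closed and $u>0$, equality holds exactly when $\Sigma$ is a round $n$-sphere and $u$ is constant.*

**Theorem 2.** *For every $n\ge1$, (LS$_c$) holds in every codimension with $c=1-\frac1{300n}$.*

Since $\log s\le s-1$, these theorems give, for closed $\Sigma$ and any positive smooth $f$,
$$\int f\Big(\log f+n+\frac n2\log 4\pi\Big)-\int\frac{|\nabla f|^2}f-c\int f|H|^2\le\Big(\int f\Big)\log\Big(\int f\Big).$$
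This is the main theorem of [2], with $c<1$ in place of $1$. We do not compute $n_0$, and we do not determine the optimal coefficient for $n<n_0$.

**Method.** A minimizing counterexample satisfies a Poincaré inequality. Second variation is used in this way in [3, 4], following an idea of Frank and Lieb. We bound Brendle's deficit from below by an integral of squares, using the I-MMSE formula [8] and the computation behind the van Trees inequality. In flat space, related deficit formulas appear in [7, 10], and stability under a Poincaré inequality is due to Fathi, Indrei and Ledoux [5].

Applied on $\Sigma$, the formula gives Theorem 2 and shows that $W/n$ cannot be small for a minimizer with $c=c_n$. Applied on a cone over the stereographic image of $\Sigma$, it shows that either $W/n$ is small or $\Sigma$ is a round sphere.

**Notation.** We write $P$ for the orthogonal projection onto the tangent space, $\nabla$ for the tangential gradient and $D$ for the ambient derivative. Norms of tensors are Hilbert–Schmidt norms. Expectation is $\mathbb E$, and $\|X\|^2=\mathbb E|X|^2$, $\operatorname{Var}X=\|X-\mathbb EX\|^2$. The letter $C$ denotes absolute constants.

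## 2. A deficit formula

Let $z:M^k\to\mathbb R^N$ be an immersion and $\nu=F\,d\mathrm{vol}$ a probability measure with $F$ smooth and positive. Define
$$S=-\nabla\log F-H,\qquad h=-\mathbb E\log F,\qquad \delta=\tfrac12\|S\|^2+h-k-\tfrac k2\log2\pi .$$
Call $\nu$ *admissible* if $|z|^2+|S|^2+|\log F|$ is integrable and the following hold.

* **(A1)** $\mathbb E\operatorname{tr}(P\,DV)=\mathbb E\langle S,V\rangle$ for every $C^1$ vector field $V$ on $\mathbb R^N$ with bounded derivative. In particular, $\mathbb ES=0$.
* **(A2)** There is $K\in L^1(\nu)$ such that $\nu\{q':|z(q')-z(q)|\le\epsilon\}\ge e^{-K(q)}\epsilon^k$ for all $q\in M$ and $0<\epsilon\le1$.

If $M$ is closed, then $\nu$ is admissible. In that case (A1) is the divergence theorem, and it holds for Lipschitz fields along $M$ too.

Let $Z$ be an independent standard Gaussian vector in $\mathbb R^N$. For $t,a>0$ and a unit vector $v$, set
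$$Y_t=tz+\sqrt t\,Z,\qquad m_t=\mathbb E[z\mid Y_t],$$
$$d_a(t,v)=\mathbb E\big\langle S-\sqrt t\,PZ-(a+t)(z-m_t),\,v\big\rangle^2 .$$

**Lemma 3.** *Let $\nu$ be admissible, let $(v_i)$ be an orthonormal basis, and let $a_i>0$. Put $j_i=\mathbb E\langle S,v_i\rangle^2$ and $p_i=\|Pv_i\|^2$. Then*
$$\delta\ge\frac12\sum_i\left[\int_0^\infty\frac{d_{a_i}(t,v_i)}{(a_i+t)^2}\,dt+\Big(1-\frac1{a_i}\Big)j_i-p_i\log a_i\right].$$

Taking all $a_i=1$ gives $\delta\geq 0$, which is Brendle's inequality after a dilation.

*Proof.* Let $\psi_t(y)=\log\mathbb E\,e^{\langle y,z\rangle-t|z|^2/2}$, so that $m_t=D\psi_t(Y_t)$. For fixed $y$, apply (A1) to
$$V(z)=\langle z-D\psi_t(y),v_i\rangle\,e^{\langle y,z\rangle-t|z|^2/2}\,v_i .$$
Integrating in $y$ against the centred Gaussian law of covariance $t\,\mathrm{Id}$ gives
$$\mathbb E\big[\langle S-\sqrt tPZ,v_i\rangle\langle z-m_t,v_i\rangle\big]=p_i .$$
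Also $\mathbb E\langle S-\sqrt tPZ,v_i\rangle^2=j_i+tp_i$. Expanding the square in $d_{a_i}$, we obtain
$$\mathbb E\langle z-m_t,v_i\rangle^2=\frac{d_{a_i}(t,v_i)}{(a_i+t)^2}+\frac{p_i}{a_i+t}-\frac{j_i-a_ip_i}{(a_i+t)^2}. \tag{1}$$

The I-MMSE formula [8] states that, for any random vector $z$ with finite second moment, the mutual information $\mathcal I_T$ of $z$ and $Y_T$ equals $\frac12\int_0^T\|z-m_t\|^2dt$. On the other hand, by definition, $\mathcal I_T=\frac k2\log T-\mathbb E\log J_T$, where
$$J_T=T^{k/2}\int\exp\Big(\sqrt T\langle Z,z'-z\rangle-\frac T2|z'-z|^2\Big)\,d\nu(z').$$
Rescaling a coordinate chart and using Fatou's lemma gives $\liminf_{T\to\infty}J_T\ge(2\pi)^{k/2}Fe^{|PZ|^2/2}$ pointwise. By (A2), $-\log J_T\le|Z|+\frac12+K$ for $T\ge1$. A second application of Fatou's lemma gives
$$\limsup_{T\to\infty}\big(\mathcal I_T-\tfrac k2\log T\big)\le h-\tfrac k2\log(2\pi e).$$
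Now integrate (1) over $[0,T]$, sum over $i$, and let $T\to\infty$, using $\sum p_i=k$ and $\sum j_i=\|S\|^2$. ∎

The function $\psi_t$ is convex and lies between an affine function and $|y|^2/2t$. Hence $D\psi_t$ grows at most linearly, and
$$M_t(z)=\mathbb E_Z\,D\psi_t(tz+\sqrt tZ)$$
is a smooth gradient field on $\mathbb R^N$ whose derivatives of all orders grow at most linearly. Put
$$A_{a,t}=\frac{a+t}{t}\,DM_t .$$
Both $A_{a,t}$ and $DA_{a,t}$ are fully symmetric tensors.

**Lemma 4.** *With $A=A_{a,t}$,*
$$d_a(t,v)\ge t\|(P-A)v\|^2+\tfrac12\|D(Av)\|^2. \tag{2}$$
*Suppose that $\operatorname{Var}g\le\kappa\|\nabla g\|^2$ for all smooth functions $g$ of $z$ with $g$ and $Dg$ of polynomial growth. Then*
$$\operatorname{Var}\langle S-az,v\rangle\le(1+\kappa t)\,d_a(t,v),\qquad \operatorname{Var}(Pv)\le\big(t^{-1}+2\kappa\big)\,d_a(t,v). \tag{3}$$

*Proof.* Differentiating the Gaussian kernel gives
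$$\mathbb E_Z[m_tZ_i]=t^{-1/2}\partial_iM_t,\qquad \mathbb E_Z[m_t(Z_iZ_j-\delta_{ij})]=t^{-1}\partial_i\partial_jM_t .$$
Put $V=\frac{a+t}tM_t-z$. Bessel's inequality for the Hermite polynomials in $Z$ of degree at most two yields
$$d_a(t,v)\ge\|\langle S-az+tV,v\rangle\|^2+t\|(P-A)v\|^2+\tfrac12\|D(Av)\|^2 .$$
This proves (2). Since $\nabla\langle V,v\rangle=P(A-\mathrm{Id})v=P(A-P)v$, the Poincaré inequality gives
$$\begin{aligned}(\operatorname{Var}\langle S-az,v\rangle)^{1/2}&\le\|\langle S-az+tV,v\rangle\|+t\sqrt\kappa\,\|(P-A)v\|,\\ (\operatorname{Var}Pv)^{1/2}&\le\|(P-A)v\|+\sqrt\kappa\,\|D(Av)\|.\end{aligned}$$
Cauchy–Schwarz now gives (3). ∎

## 3. Reduction to minimizers

Fix $c\in[\frac12,1)$. Write $Q(f)=I+cW$ and, for $\sigma>0$,
$$\mathcal F(f,\sigma)=\frac\sigma2Q(f)+h(f)-n-\frac n2\log(2\pi\sigma).$$
The minimum over $\sigma$ is attained at $\sigma=n/Q$ and equals $h+\frac n2\log\frac{Q}{2\pi en}$. Thus (LS$_c$) is equivalent to $\mathcal F\ge0$.

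It suffices to treat closed $\Sigma$. Indeed, choose a compact smooth domain $\Omega$ and open sets with $\operatorname{supp}u\subset U'\Subset U\Subset\operatorname{int}\Omega$. On the double of $\Omega$, choose a smooth map $x'$ equal to $x$ on $U$, an immersion $\iota$ into some Euclidean space, and a smooth function $\chi\ge0$ that vanishes on $U'$ and is positive outside $U$. Then $(x',\chi,\chi\iota)$ is an immersion of a closed manifold, and it agrees with $(x,0,0)$ on $U'$.

We may also assume that $\Sigma$ is connected. If $f=\sum\alpha_if_i$, where the $f_i$ are probability densities on different components, then
$$\mathcal F(f,\sigma)=\sum\alpha_i\mathcal F(f_i,\sigma)-\sum\alpha_i\log\alpha_i .$$
The last term also rules out equality for a positive density on a disconnected manifold.

Let $\Sigma$ be closed and connected. By Rothaus's theorem [11], for each $\sigma$ the infimum $\phi(\sigma)$ of $\mathcal F(u^2,\sigma)$ over $u\in W^{1,2}$ with $\int u^2=1$ is attained by a smooth positive function. The function $\phi$ is continuous, since $\phi(\sigma)+\frac n2\log\sigma$ is concave. Brendle's inequality gives $\phi(\sigma)\ge-\frac\sigma2\max|H|^2$. Since $H\not\equiv0$, we have $\inf Q>0$, so $\phi(\sigma)\to\infty$ as $\sigma\to\infty$. Consequently, if $\inf\mathcal F<0$, the infimum is attained.

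Call $(\Sigma,f)$ an *extremal pair* if:

* $\Sigma$ is closed and connected, and $f$ is a smooth positive probability density;
* $(f,1)$ minimizes $\mathcal F$, with value $\mathcal E\le0$;
* $\mathbb Ex=0$ under $\mu=f\,d\mathrm{vol}$.

After a dilation and a translation, a failure of (LS$_c$) yields an extremal pair with $\mathcal E<0$. If (LS$_c$) holds, a closed equality case with $f>0$ becomes an extremal pair with $\mathcal E=0$. Every extremal pair satisfies
$$I+cW=n,\quad W>0,\quad \mathcal E=h-\tfrac n2\log(2\pi e),\quad \delta=\mathcal E+\tfrac{1-c}2W\le\tfrac{1-c}2W. \tag{4}$$

Write $\operatorname{Ent}(g^2)=\mathbb E[g^2\log(g^2/\|g\|^2)]$ and $r=|x|$.

**Lemma 5.** *For an extremal pair and every Lipschitz function $g$,*
$$\operatorname{Ent}(g^2)\le2\|\nabla g\|^2,\qquad\operatorname{Var}g\le\|\nabla g\|^2, \tag{5}$$
$$\|gS\|^2\le4n\|g\|^2+24\|\nabla g\|^2, \tag{6}$$
$$\|(r-\mathbb Er)g\|^2\le8\|\nabla g\|^2+2\|g\|^2 . \tag{7}$$
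*Moreover, $cn\le\mathbb Er^2\le n$.*

*Proof.* Assume $\|g\|=1$. The Euler–Lagrange equation for $u=\sqrt f$ is
$$-4\Delta u+c|H|^2u=(n+2\log f+2h)u .$$
Multiplying by $g^2u$ and integrating gives
$$Q(g^2f)=4\|\nabla g\|^2+n+2\,\mathbb E[g^2(\log f+h)].$$
Put $q=Q(g^2f)/n$. Minimality says that $\operatorname{Ent}(g^2)+\mathbb E[g^2(\log f+h)]\le\frac n2\log q$. Therefore
$$\operatorname{Ent}(g^2)+\tfrac n2(q-1-\log q)\le2\|\nabla g\|^2 .$$
This proves the first inequality in (5), and the second follows by linearization. Since $\log q\le q/2$, it also gives $Q(g^2f)\le2n+8\|\nabla g\|^2$. Then (6) follows from
$$Q(g^2f)=\|2\nabla g+g\nabla\log f\|^2+c\|gH\|^2\ge\tfrac12\|gS\|^2-4\|\nabla g\|^2 .$$

The function $\xi=r-\mathbb Er$ is $1$-Lipschitz. By (5) and Herbst's argument [9], $\mathbb Ee^{s\xi}\le e^{s^2/2}$ for all real $s$, and hence $\mathbb Ee^{\xi^2/4}\le\sqrt2$. The entropy inequality $\mathbb E[g^2\xi^2/4]\le\operatorname{Ent}(g^2)+\log\mathbb Ee^{\xi^2/4}$ gives (7).

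Finally, (5) gives $\mathbb Er^2\le\|\nabla x\|^2=n$. The lower bound follows from $n=\mathbb E\langle S,x\rangle$ and $\|S\|^2=I+W\le n/c$. ∎

The Poincaré inequality and (7) extend to vector-valued $g$ by summing over components.

## 4. Proof of Theorem 2

Consider an extremal pair, and put $d(t)=\sum_id_1(t,v_i)$ for an orthonormal basis $(v_i)$. Lemma 3 gives
$$\int_0^\infty\frac{d(t)}{(1+t)^2}\,dt\le2\delta. \tag{8}$$
Use (3) with $a=\kappa=1$, together with
$$\int_0^\infty\frac{dt}{(1+t)^{3}}=\frac12,\qquad \int_0^\infty\frac{t\,dt}{(1+2t)(1+t)^2}=1-\log2 .$$
Since $\mathbb E(S-x)=0$, we obtain
$$\|S-x\|^2\le4\delta,\qquad\operatorname{Var}P\le7\delta .$$

Let $\Pi$ be the projection onto the span of $n$ orthonormal eigenvectors of $\mathbb EP$ with the largest eigenvalues. Put
$$\Pi^\perp=\mathrm{Id}-\Pi,\qquad \ell=\Pi^\perp x,\qquad \tau=|\nabla\ell|^2=n-\operatorname{tr}(P\Pi)=|(\mathrm{Id}-P)\Pi|^2 .$$
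Among projections of rank $n$, $\Pi$ maximizes $\operatorname{tr}(\Pi\,\mathbb EP)$. Comparing with the projections $P$ and averaging gives $\mathbb E\tau\le n-|\mathbb EP|^2=\operatorname{Var}P$. By (5),
$$\|\ell\|^2\le\mathbb E\tau\le7\delta. \tag{9}$$

Let $\xi=r-\mathbb Er$ and $X=\|\nabla(\xi\ell)\|^2$. By (7),
$$\|\xi\ell\|^2\le70\delta,\qquad\|\xi^2\ell\|^2\le8X+140\delta .$$
We have the pointwise identity $|\nabla(\xi\ell)|^2=\operatorname{div}_\Sigma(\xi^2\ell)+|\ell|^2|\nabla\xi|^2$. Thus (A1) gives
$$\begin{aligned}X&\le\|\xi\ell\|^2+\mathbb E\langle S-x,\xi^2\ell\rangle+\|\ell\|^2\\&\le77\delta+2\sqrt{\delta(8X+140\delta)}\le109\delta+\tfrac1{32}(8X+140\delta).\end{aligned}$$
Hence $X\le152\delta$, and $\|\xi\sqrt\tau\|\le\sqrt X+\|\ell\|\le15\sqrt\delta$.

Since $H=-(\mathrm{Id}-P)S$, we have $|H|\le|S-x|+|\ell|+r\sqrt\tau$. Using $r\le\sqrt n+|\xi|$, we conclude that
$$\sqrt W\le\sqrt{n\,\mathbb E\tau}+20\sqrt\delta. \tag{10}$$
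By (9), this gives $W\le513\,n\delta$. If $c=1-\frac1{300n}$, then (4) gives $n\delta\le W/600$, contradicting $W>0$. So there is no extremal pair for this $c$, and Theorem 2 follows. ∎

## 5. Extremal pairs cannot be almost flat

**Proposition 6.** *There is an absolute constant $\epsilon_0>0$ such that, for all large $n$, every extremal pair with $c=c_n$ has $W\ge\epsilon_0n$.*

*Proof.* Otherwise there is a sequence of extremal pairs with $n\to\infty$ and $W/n\to0$. By (4), (9) and (10), $\delta>0$ and $\delta\to0$. We sharpen (9) along this sequence. Write
$$\tau=|P_1|^2+|P_2|^2,\qquad P_1=\Pi^\perp P\Pi,\quad P_2=\Pi^\perp P\Pi^\perp .$$
With $A=A_{1,t}$, summing (2) over the basis gives
$$d(t)\ge t\|P-A\|^2+\tfrac12\|DA\|^2. \tag{11}$$

*The block $P_1$.* Since $\Pi$ commutes with $\mathbb EP$, we have $\mathbb EP_1=0$. The full symmetry of $P-A$ and $DA$ implies
$$|\Pi^\perp(P-A)\Pi|^2\le\tfrac12|P-A|^2,\qquad|D(\Pi^\perp A\Pi)|^2\le\tfrac13|DA|^2 .$$
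For the second inequality, note that each of the two mixed blocks of a symmetric $3$-tensor occurs three times in its squared norm. By (5), (11) and Cauchy–Schwarz,
$$\|P_1\|^2\le\Big(\frac{\|P-A\|}{\sqrt2}+\frac{\|DA\|}{\sqrt3}\Big)^2\le\Big(\frac1{2t}+\frac23\Big)d(t).$$
Then (8) gives $\|P_1\|^2\le\delta/\beta$, where
$$\beta=\int_0^\infty\frac{3t\,dt}{(3+4t)(1+t)^2}=3-9\log\frac43>0.41 .$$

*The block $P_2$.* Let $L=\log(1/\delta)$. By (8), $\int_1^Ld(t)t^{-2}dt\le8\delta$, so some $t\in[1,L]$ satisfies $d(t)/t\le8\delta/\log L$. For this $t$,
$$\|P-A\|^2\le\frac{8\delta}{\log L},\qquad\|DA\|^2\le\frac{16L\delta}{\log L}.$$
Since $P_2$ is positive semidefinite, $|P_2|\le\operatorname{tr}P_2=\tau$. Hence, for small $\delta$,
$$\mathbb E|\Pi^\perp A\Pi^\perp|\le7\delta+\|P-A\|\le\sqrt\delta .$$
The function $g=(|\Pi^\perp A\Pi^\perp|-\delta^{1/4})_+$ therefore satisfies $\mu\{g\ne0\}\le\delta^{1/4}$. Jensen's inequality and (5) give
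$$\tfrac L4\|g\|^2\le\operatorname{Ent}(g^2)\le2\|DA\|^2 ,$$
so $\|g\|^2\le128\,\delta/\log L$. Using $s^2\le2s\eta+(s-\eta)_+^2$ with $s=|P_2|$ and $\eta=\delta^{1/4}$, we find
$$\|P_2\|^2\le14\,\delta^{5/4}+2\|g\|^2+2\|P-A\|^2=o(\delta).$$

Thus $\mathbb E\tau\le(\beta^{-1}+o(1))\delta$. By (10), (4) and $n(1-c_n)\to\log2$,
$$W\le\big(\beta^{-1}+o(1)\big)n\delta\le\Big(\frac{\log2}{2\beta}+o(1)\Big)W .$$
Since $\log2<0.7<2\beta$ and $W>0$, this is a contradiction. ∎

## 6. Proof of Theorem 1

Let $n$ be large, $c=c_n$, and $(\Sigma,f)$ an extremal pair. By Section 3, it suffices to show that $\mathcal E=0$, that $\Sigma$ is a round sphere, and that $f$ is constant.

### Step 1. The cone

Put $R=\sqrt{cn}$. The definition of $c_n$ says that $|\mathbb S^n|R^n=(2\pi e)^{n/2}$, so
$$\mathcal E=h-\log(|\mathbb S^n|R^n).$$
Define
$$w=\frac{r^2+R^2}{2R},\qquad y=1-\frac Rw,\qquad b=S-\frac{n\,x}{Rw},\qquad\theta=\mathbb E\frac{|Px|^2}{w^2}.$$
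Note that $w\ge\max(r,R/2)$ and $\nabla y=Px/w^2$.

The map $\Theta=(y,x/w):\mathbb R^N\to\mathbb S^N\subset\mathbb R\times\mathbb R^N$ is an inverse stereographic projection, and $\mathcal O=w\,D\Theta$ is an isometry onto $\Theta^\perp$. Let $e_0,\dots,e_N$ be the standard basis of $\mathbb R\times\mathbb R^N$.

Set $k=n+1$, and immerse $M=(0,\infty)\times\Sigma$ by $z=\rho\,\Theta(x)$. The induced metric is $d\rho^2+(\rho/w)^2g_\Sigma$. Let $\nu$ be the product of $\mu$ with the law of the length $\rho$ of a standard Gaussian vector in $\mathbb R^k$. Then $\mathbb E\rho^2=k$, $\mathbb E\rho^{-2}=1/(n-1)$, and the density of $\nu$ is
$$F=|\mathbb S^n|(2\pi)^{-k/2}e^{-\rho^2/2}\,w^nf .$$

We mark objects on the cone with hats. The conformal transformation law for mean curvature gives
$$\hat H=\frac w\rho\,\mathcal O\big(H+n(\mathrm{Id}-P)D\log w\big).$$
Since $D\log w=x/(Rw)$, it follows that
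$$\hat S=z+\frac w\rho\,\mathcal Ob,\qquad \hat\delta=\mathcal E-n\,\mathbb E\log\frac wR+\frac{\|wb\|^2}{2(n-1)}. \tag{12}$$

The measure $\nu$ is admissible. The integrability conditions are clear from these formulas. Property (A1) follows by cutting off in $\rho$, the error at the vertex being $O(\epsilon^{-1}\nu\{\rho\le2\epsilon\})=O(\epsilon^n)$. For (A2), consider the points with $\rho'\in[\rho,\rho+\epsilon/2]$ and $|\Theta'-\Theta|\le\epsilon/(2+2\rho)$. Their measure is at least
$$\gamma\,\epsilon^k\rho^n(1+\rho)^{-n}e^{-(1+\rho)^2/2},$$
with $\gamma>0$ depending only on $(\Sigma,f)$.

The Poincaré hypothesis of Lemma 4 holds with $\kappa=5$. Indeed, the law of $\rho$ has density $e^{-U}$ with $U''\ge1$, so its Poincaré constant is at most $1$ by the Brascamp–Lieb inequality. By (5), Cauchy–Schwarz and $\mathbb E\rho^2/w^2\le4k/R^2\le5$,
$$\operatorname{Var}g\le\|\partial_\rho g\|^2+\|\mathbb E_\rho\nabla^\Sigma g\|^2\le5\|\nabla^Mg\|^2 .$$

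### Step 2. The main inequality

Write $z_0=\rho y$ and $\hat S_0$ for the $e_0$-components of $z$ and $\hat S$. Put
$$p=\|\hat Pe_0\|^2=\|\nabla^Mz_0\|^2=\mathbb Ey^2+\theta\in[0,1],\qquad B=\|\tfrac12\hat S_0-z_0\|^2 .$$
By (A1), $\mathbb E[\hat S_0z_0]=p$. Therefore
$$\tfrac14\|\hat S_0\|^2=B+p-k\,\mathbb Ey^2=B+\theta-n\,\mathbb Ey^2 .$$
Apply Lemma 3 on the cone with $a_0=2$ and $a_i=1$ for $i\ge1$. This gives
$$\hat\delta\ge\Gamma+\theta-n\,\mathbb Ey^2-\frac{\log2}2\,p,\qquad\text{where }\ \Gamma:=B+\frac12\sum_{i=0}^N\int_0^\infty\frac{\hat d_{a_i}(t,e_i)}{(a_i+t)^2}\,dt. \tag{13}$$
In particular, $\Gamma$ is finite.

On $\Sigma$, (A1) gives $\mathbb E\langle S,x/w\rangle=n\,\mathbb Ew^{-1}-\theta/R$. Expand $\|b\|^2$ using this identity, $r^2=2Rw-R^2$, and $c\|S\|^2=n-(1-c)I$. The result is
$$c\|b\|^2=n\,\mathbb E(2y-y^2)-(1-c)I+2\theta. \tag{14}$$
Also, since $y<1$,
$$\log(w/R)=-\log(1-y)\ge y+\tfrac12y^2+\tfrac13y^3 .$$
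Combining this with (12), (13) and (14), we obtain
$$\mathcal E\ge\Gamma+\frac{(1-c)I-p\log2}{2}+\frac n3\,\mathbb Ey^3-\frac12\,\mathbb E\Big[\Big(\frac{w^2}{n-1}-c\Big)|b|^2\Big]. \tag{15}$$

### Step 3. What $\Gamma$ controls

We claim that
$$p(1-p)\le C\Gamma,\qquad n\,\mathbb Ey^2+\|b\|^2\le C(\Gamma+p). \tag{16}$$
Choose $t\in[1,2]$ with $\sum_i\hat d_{a_i}(t,e_i)\le32\Gamma$. By (3),
$$\operatorname{Var}\hat P+\sum_{i\ge1}\operatorname{Var}\langle\hat S-z,e_i\rangle\le C\Gamma. \tag{17}$$

Since $(2+t)\hat A_{1,t}=(1+t)\hat A_{2,t}$ and all the matrices are symmetric, for $i\ge1$ we have
$$\hat P_{0i}=(2+t)\langle(\hat P-\hat A_{1,t})e_i,e_0\rangle-(1+t)\langle(\hat P-\hat A_{2,t})e_0,e_i\rangle .$$
Thus (2) gives $\sum_{i\ge1}\|\hat P_{0i}\|^2\le C\Gamma$. As $\hat P$ is an orthogonal projection, $\hat P_{00}=\hat P_{00}^2+\sum_{i\ge1}\hat P_{0i}^2$. Taking expectations,
$$p-p^2=\operatorname{Var}\hat P_{00}+\sum_{i\ge1}\|\hat P_{0i}\|^2\le C\Gamma .$$

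Next, $\mathbb E\hat S=0$ implies $(\mathbb Ez_0)^2\le B$, and the Poincaré inequality gives $\operatorname{Var}z_0\le5p$. Hence
$$k\,\mathbb Ey^2=\|z_0\|^2\le B+5p,\qquad\|\hat S_0-z_0\|^2\le C(\Gamma+p).$$
Since $x/w=(1-y)x/R$ and $\mathbb Ex=0$, the last $N$ components of $\hat S-z$ have mean $R^{-1}(\mathbb E\rho)\,\mathbb E[yx]$. By (5), $\|\langle x,v\rangle\|\le1$ for every unit vector $v$, so $|\mathbb E[yx]|^2\le\mathbb Ey^2$. Together with (17), this gives $\|\hat S-z\|^2\le C(\Gamma+p)$. Finally,
$$\|\hat S-z\|^2=\frac{\|wb\|^2}{n-1}\ge\frac c4\|b\|^2 ,$$
which proves (16).

### Step 4. The error terms

We show that each of the last three terms in (15) is at least $-Cn^{-1/5}(\Gamma+p)$.

*The Fisher information term.* Since $-\nabla\log f=Pb+nPx/(Rw)$, (16) gives
$$I\ge\frac nc\,\theta-2\sqrt{\frac{n\theta}c}\,\|b\|\ge np-C\sqrt n\,(\Gamma+p). \tag{18}$$
Since $n(1-c)=\log2+O(1/n)$, it follows that
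$$(1-c)I-p\log2\ge-Cn^{-1/2}(\Gamma+p).$$

*The cubic term.* Lemma 5 gives $R^2\le\mathbb Er^2\le n\le R^2+1$ and $\operatorname{Var}r\le1$. Hence $|\mathbb Er-R|\le1$, and (7) yields
$$\|(r-R)g\|^2\le C\big(\|g\|^2+\|\nabla g\|^2\big). \tag{19}$$
We have $|y|\le2|r-R|/R$ and $\|\nabla y\|^2\le4\theta/R^2$. Taking $g=y$ in (19) and using (16), we get $\mathbb Ey^4\le Cn^{-2}(\Gamma+p)$. Therefore
$$n\,\mathbb E|y|^3\le n\,(\mathbb Ey^2\,\mathbb Ey^4)^{1/2}\le Cn^{-1/2}(\Gamma+p).$$

*The weighted term.* Put
$$s=\frac wR-1=\frac{r^2-R^2}{2R^2},\qquad g_\eta=(s-\eta)_+\quad\text{for } n^{-1/5}\le\eta\le1 .$$
On the support of $g_\eta$ we have $r-R\ge\eta R/2$. For large $n$, the term $C\|g_\eta\|^2$ in (19) can thus be absorbed into the left side. Since $|\nabla g_\eta|\le|Px|/R^2$, we obtain
$$n\|g_\eta\|^2+\|\nabla g_\eta\|^2\le C\eta^{-2}n^{-2}\|Px\|^2. \tag{20}$$
On $\{s\le2\}$ we have $w\le3R$, and on $\{s>2\}$ we have $|Px|^2\le r^2\le5R^2g_1^2$. By (20) with $\eta=1$,
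$$\|Px\|^2\le9R^2\theta+Cn^{-2}\|Px\|^2 .$$
Hence $\|Px\|^2\le Cnp$.

Now take $\eta=n^{-1/5}$. On $\{s\le2\eta\}$ we have $w^2/(n-1)-c\le C\eta$. On $\{s>2\eta\}$ we have $w/R\le3g_\eta/\eta$. Moreover, $|b|^2\le2|S|^2+Cn$ everywhere. By (6), (16) and (20),
$$\begin{aligned}\mathbb E\Big[\Big(\frac{w^2}{n-1}-c\Big)|b|^2\Big]&\le C\eta\|b\|^2+C\eta^{-2}\big(n\|g_\eta\|^2+\|\nabla g_\eta\|^2\big)\\&\le C\eta(\Gamma+p)+C\eta^{-4}n^{-1}p\\&\le Cn^{-1/5}(\Gamma+p).\end{aligned}$$

### Step 5. Conclusion

Inequality (15) now gives
$$0\ge\mathcal E\ge\Gamma-Cn^{-1/5}(\Gamma+p). \tag{21}$$
For large $n$ this implies $\Gamma\le Cn^{-1/5}p$. By (16),
$$p(1-p)\le Cn^{-1/5}p .$$

Suppose that $p>0$. Then $1-p\le Cn^{-1/5}$, and (18) gives $cW=n-I\le Cn^{4/5}$. For large $n$ this contradicts Proposition 6.

Hence $p=0$, so $\Gamma=0$, and (21) gives $\mathcal E=0$. This proves (LS$_{c_n}$).

It remains to identify the pair. By (16), $y\equiv0$ and $b\equiv0$. Thus $r\equiv R$, and $S=nx/R^2$ is normal to $\Sigma$, so $f$ is constant. By (17), the tangent space of the cone is a fixed $(n+1)$-dimensional linear subspace. This subspace contains $z$, because the radial direction is tangent to the cone. Therefore $x$ immerses $\Sigma$ into a round $n$-sphere of radius $R$. Since $\Sigma$ is closed and connected and $n\ge2$, this immersion is a diffeomorphism onto that sphere.

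Conversely, constants on round spheres give equality by the definition of $c_n$. They have $I=0$, while Gaussians on planes, suitably truncated, approach equality with $W=0$. So each constant in Theorem 1 is optimal regardless of the other. ∎
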